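\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{braun}{Braun's theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\fp}{\mathop{\mbox{\Large$*$}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title{Existence and uniqueness of Higgins--Kurosh decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta\colon G=\fp G_\lambda\to B=\fp B_\lambda$ map each $G_\lambda$ onto
$B_\lambda$. Braun proved Higgins's conjecture that a subgroup $H$ with
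$\Theta(H)=B$ has a Kurosh decomposition lying over the decomposition of $B$.
We remove the hypothesis $\Theta(H)=B$ and classify the resulting decompositions,
with no finiteness assumptions. Let $\nu$ be the supremum of the number of free
generators of $H$, relative to its Kurosh factors, that can be chosen in $\ker\Theta$.
If $\nu=0$, the decomposition is unique up to an automorphism of $H$ over $B$.
If $\nu$ is finite, it is unique up to such an automorphism and finitely many
transfers of these generators between factors, and we describe all possible ranks
of the free parts. In every case each factor becomes canonical after at most $\nu$
stabilizations. This bound is sharp for every finite $\nu$.
\end{abstract}

\section{Introduction}

Maps act on the left, $A^x=x^{-1}Ax$, and $\ad(h)(g)=hgh^{-1}$. The index set
$\Lambda$ is nonempty. Groups and index sets may have any cardinality.

\subsection{Known results}

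A \emph{Kurosh decomposition} of a subgroup $H\le G=\fp_{\lambda\in\Lambda}G_\lambda$
is a decomposition
\[
H=\Bigl(\fp_{\lambda\in\Lambda}\ \fp_{x\in X_\lambda}(H\cap G_\lambda^x)\Bigr)*F,
\]
where $F$ is free and $X_\lambda$ is a set of representatives for
$G_\lambda\backslash G/H$ containing $1$. Kurosh's theorem says that one always
exists; see \cite[Chapter 14]{HigBook}.

Higgins \cite{Hig}, extending theorems of Grushko \cite{Gru} and Wagner \cite{Wag},
proved the first assertion of the following theorem. He conjectured the whole
statement, and Braun \cite{Bra} proved it.

\begin{braun}
Let $\Theta\colon G=\fp G_\lambda\to B=\fp B_\lambda$ be a homomorphism with
$\Theta(G_\lambda)=B_\lambda$ for all $\lambda$, and let $H\le G$ satisfy
$\Theta(H)=B$. Then $H=\fp H_\lambda$ with $\Theta(H_\lambda)=B_\lambda$.
One can arrange that
\[
H_\lambda=\Bigl(\fp_{x\in X_\lambda}(H\cap G_\lambda^x)\Bigr)*F_\lambda ,
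\]
where $F_\lambda$ is free and $X_\lambda\subseteq\ker\Theta$ is a set of
representatives for $G_\lambda\backslash G/H$ containing $1$.
\end{braun}

This theorem does not say how far the $H_\lambda$ are determined, or which ranks
the $F_\lambda$ can have. The best uniqueness result I know is due to Weidmann
\cite{Wei}; see also the accounts in the introductions of \cite{DW,KW1}. It concerns
Grushko's case, an epimorphism from a free group of finite rank, or equivalently a
finite generating tuple of $B_1*B_2$. If the tuple is \emph{irreducible}, meaning not
Nielsen equivalent to a tuple containing $1$, then it determines the Nielsen
classes of the tuples in $B_1$ and $B_2$ given by Grushko's theorem.

\subsection{Existence for every subgroup}

\begin{main}\label{A}
Let $\Theta\colon G=\fp G_\lambda\to B=\fp B_\lambda$ be a homomorphism with
$\Theta(G_\lambda)=B_\lambda$ for all $\lambda$. Let $H\le G$ be any subgroup, and let
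\[
K=\Bigl(\fp_{\lambda}\ \fp_{y\in Y_\lambda}K_{\lambda,y}\Bigr)*Q,
\qquad K_{\lambda,y}=K\cap B_\lambda^y,
\]
be any Kurosh decomposition of $K=\Theta(H)$. Then
\[
H=\Bigl(\fp_{\lambda}\ \fp_{y\in Y_\lambda}H_{\lambda,y}\Bigr)*\widetilde Q,
\qquad
H_{\lambda,y}=\Bigl(\fp_{x\in X_{\lambda,y}}(H\cap G_\lambda^x)\Bigr)*F_{\lambda,y},
\]
where $\Theta(H_{\lambda,y})=K_{\lambda,y}$, the groups $F_{\lambda,y}$ are free,
and $\Theta$ maps $\widetilde Q$ isomorphically onto $Q$. Moreover $\Theta(x)=y$
for $x\in X_{\lambda,y}$, and $\bigcup_yX_{\lambda,y}$ is a set of representatives
for $G_\lambda\backslash G/H$ containing $1$.
\end{main}

The case $K=B$ is Braun's theorem. Theorem \ref{A} is the easier part of this
paper. The main results are Theorems \ref{B} and \ref{C}, which classify the
decompositions.

\subsection{Classification}

Fix groups $(A_i)_{i\in I}$. A \emph{frame} of a group $H$ consists of embeddings
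$\iota_i\colon A_i\to H$ and a basis $Z$ of a free subgroup $F(Z)$ such that
$H=(\fp_i\iota_i(A_i))*F(Z)$. Two frames are equivalent if
$\iota_i'=\ad(h_i)\iota_i$ for some elements $h_i\in H$. An \emph{$I$-marked group}
is a group with a chosen equivalence class of frames, and its frames are the members
of that class. Its \emph{free rank} $\fr(H)=|Z|$ is well defined, being the rank of
the quotient of $H$ by the normal closure of the $\iota_i(A_i)$.

A marked group \emph{over $B$} is a marked group with an epimorphism
$\theta\colon H\to B$. Elements of $\ker\theta$ are called \emph{null}. An
isomorphism of marked groups over $B$ must preserve frames and commute with the maps
to $B$. The symbol $\cong$ between such groups always has this meaning.

Let $N_\kappa$ be the free group of rank $\kappa$, mapped trivially to $B$. Then
$H*N_\kappa$ is again a marked group over $B$, the $\kappa$-fold
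\emph{stabilization} of $H$. We say that $H$ \emph{splits off} $N_\kappa$ if
$H\cong L*N_\kappa$ for some $I$-marked group $L$ over $B$. Equivalently, in some
frame $Z$ contains $\kappa$ null elements. The \emph{nullity} of $H$ is
\[
\nu(H)=\sup\{\kappa: H\text{ splits off }N_\kappa\}\le\fr(H).
\]

Now let $B=\fp B_\lambda$ and $I=\bigsqcup I_\lambda$. A \emph{family}
$\bH=(H_\lambda)$ consists of an $I_\lambda$-marked group over $B_\lambda$ for each
$\lambda$. Isomorphism of families means isomorphism of corresponding members. The
free product $\fp\bH$ is an $I$-marked group over $B$. A \emph{decomposition} of $H$
is a family of subgroups whose inclusions induce an isomorphism $\fp\bH\cong H$.

In Braun's theorem take $I_\lambda=G_\lambda\backslash G/H$, with the Kurosh
factors as the $A_i$. Changing a double coset representative conjugates the
corresponding factor in $H$, so all Kurosh decompositions give the same marking.
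Thus the decompositions in Braun's theorem are decompositions in our sense. So are
those in Theorem \ref{A}, with $K$ in place of $B$ and $Q$ as one more factor.

There is an obvious source of non-uniqueness. If $H_\mu\cong L*N_1$ and
$\lambda\ne\mu$, we may replace
\[
(H_\mu,\ H_\lambda)\qquad\text{by}\qquad(L,\ H_\lambda*N_1).
\]
Call this a \emph{transfer}. Families are \emph{transfer equivalent}, written
$\bH\sim\bH'$, if they are related by finitely many transfers and isomorphisms.
For a decomposition of $H$ a transfer can be carried out inside $H$, by moving a null
basis element from one factor to another. So two decompositions of $H$ are transfer
equivalent exactly when they differ by finitely many such moves followed by an
automorphism of the marked group $H$ over $B$.

\begin{main}[Classification]\label{B}
For families $\bH$ and $\bH'$, we have $\fp\bH\cong\fp\bH'$ if and only if at least
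one of the following holds.
\begin{enumerate}
\item[(a)] $\bH\sim\bH'$.
\item[(b)] For some infinite cardinal $\kappa$, both free products split off
$N_\kappa$, we have $H_\lambda*N_\kappa\cong H'_\lambda*N_\kappa$ for all $\lambda$,
and $H_\lambda\cong H'_\lambda$ for all but at most $\kappa$ indices $\lambda$.
\end{enumerate}
\end{main}

\begin{main}[Uniqueness]\label{C}
Let $\bH$ be a decomposition of $H$, and put $\nu=\nu(H)$.
\begin{enumerate}
\item[(1)] For finite $n$, we have $\nu\ge n$ if and only if some family transfer
equivalent to $\bH$ has a member that splits off $N_n$. In particular, $\nu=0$ if and
only if $\nu(H_\lambda)=0$ for all $\lambda$. In that case the decomposition is unique
up to an automorphism of the marked group $H$ over $B$.
\item[(2)] Suppose $\nu$ is finite. Then all decompositions of $H$ are transfer
equivalent. There is a family $(C_\lambda)$ such that every decomposition $\bH'$
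determines unique integers $n_\lambda\ge0$ with
\begin{equation}\label{type}
\sum_\lambda n_\lambda=\nu,\qquad
H'_\lambda*N_{\nu-n_\lambda}\cong C_\lambda*N_\nu\quad\text{for all }\lambda .
\end{equation}
Every choice of integers $n_\lambda\ge0$ with sum $\nu$ occurs.
\item[(3)] If $\nu$ is infinite, then $H'_\lambda*N_\nu\cong H_\lambda*N_\nu$ for
every decomposition $\bH'$ and every $\lambda$.
\end{enumerate}
\end{main}

\begin{maincor}\label{D}
In Braun's theorem suppose that $\nu=\nu(H)$ is finite, as it is when $H$ is finitely
generated. Any two decompositions satisfying that theorem differ by finitely many
transfers and an automorphism $\alpha$ of $H$ such that $\Theta\alpha=\Theta|_H$ and
$\alpha$ restricts to a conjugation on every $H\cap G_\lambda^x$. There are cardinals
$m_\lambda$ such that the possible families $(\rank F_\lambda)$ are exactly the
families $(m_\lambda+n_\lambda)$ with integers $n_\lambda\ge0$ of sum $\nu$.
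\end{maincor}

Taking $I=\varnothing$ and finite ranks in Theorem \ref{B} gives the following.

\begin{maincor}\label{E}
Let $\mathbf a_j$ and $\mathbf b_j$ be finite generating tuples of $B_j$ for
$1\le j\le k$. The tuples $(\mathbf a_1,\dots,\mathbf a_k)$ and
$(\mathbf b_1,\dots,\mathbf b_k)$ are Nielsen equivalent in $B_1*\dots*B_k$ if and
only if they are related by Nielsen moves within the $k$ parts and by moving entries
equal to $1$ from one part to another.
\end{maincor}

The case $I=\varnothing$, $\fr(H)<\infty$, $\nu=0$ of Theorem \ref{C} is Weidmann's.
Theorems \ref{B} and \ref{C} remove all three restrictions, as is needed to cover
Braun's theorem. Section \ref{sharp} shows that the number of stabilizations in
\eqref{type} cannot be lowered in general, and that alternative (b) cannot be omitted.

\paragraph{Method.}
We use Higgins's groupoid method \cite{Hig,HigBook} and Stallings's idea of binding
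ties \cite{Sta}. The use of folding to study uniqueness goes back to Weidmann
\cite{Wei}. We encode a decomposition by a well-ordered coloured spanning tree, and
show that any two decompositions come from two trees on the same groupoid. We then
turn one tree into the other by a transfinite Steinitz exchange. In infinite rank
there are two difficulties. An infinite sequence of Nielsen moves need not give an
isomorphism, and infinitely many exchanges may change colour.
Proposition \ref{exchange} and Lemma \ref{many} deal with these.

Besides Kurosh's theorem and normal forms in free products of groups and groupoids,
the proofs use only the Erd\H os--Dushnik--Miller theorem \cite{DM}: \emph{a graph on
an infinite set of cardinality $\kappa$ has an infinite complete subgraph or an
independent set of cardinality $\kappa$.}

\section{Folding trees}\label{trees}

\subsection{Groupoids}

Free products and presentations of groupoids are taken over a fixed object set $V$
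with base object $o$. Arrows compose from left to right, and two arrows or edges are
\emph{parallel} if they have the same source and the same target. We write $\cP(o)$
for the vertex group of a groupoid $\cP$, and $F(E)$ for the free groupoid on a set
$E$ of directed edges. We recall two standard facts \cite{HigBook}.

\begin{enumerate}
\item[(G1)] Let $T$ be a spanning tree on $V$ made of arrows of $\cP$, and let
$t_v\colon o\to v$ be the tree paths. For any group $\Gamma$, restriction is a bijection
from the morphisms $\cP\to\Gamma$ that kill $T$ to the homomorphisms
$\cP(o)\to\Gamma$. Its inverse is composition with the retraction
$(g\colon v\to w)\mapsto t_vgt_w^{-1}$.
\item[(G2)] Let $\cP=(\fp_iA_i)*F(E)$, where $A_i$ is placed at an object $v_i$ and
$E$ connects $V$. By (G1), a spanning tree $T\subseteq E$ gives a frame of $\cP(o)$,
with embeddings $a\mapsto t_{v_i}at_{v_i}^{-1}$ and one basis element for each edge
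of $E\setminus T$.
\end{enumerate}

Up to conjugacy, the $i$th embedding in (G2) is $a\mapsto pap^{-1}$ for any arrow
$p\colon o\to v_i$. So the marking of $\cP(o)$ does not depend on $T$, and it is
preserved by groupoid isomorphisms that fix the objects and the $A_i$.

A \emph{system} consists of $V$ and $o$, objects $v_i$ for $i\in I$, and disjoint
sets $E_\lambda$ of directed edges whose union connects $V$. Put
\[
\cG_\lambda=\Bigl(\fp_{i\in I_\lambda}A_i\Bigr)*F(E_\lambda),
\qquad \cG=\fp_\lambda\cG_\lambda .
\]
A \emph{labelling} in a free product $B=\fp B_\lambda$ is a morphism
$\theta\colon\cG\to B$ with $\theta(\cG_\lambda)\subseteq B_\lambda$ and
$\theta(\cG(o))=B$. For the rest of this section fix a labelled system.

\subsection{Links}

A \emph{link} is an auxiliary directed edge on $V$, not belonging to any $E_\lambda$.
For a set $S$ of links put $\cG_\lambda[S]=\cG_\lambda*F(S)$, and extend $\theta$ by
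sending all links to $1$. An arrow is \emph{null} if its image under $\theta$ is $1$.

A link $e$ is \emph{$\lambda$-tied by $S$} if it is parallel to a null arrow of
$\cG_\lambda[S]$. This condition does not depend on the orientation of $e$. It depends
on $S$ only through the partition of $V$ into the components of $S$, and it persists
when this partition is made coarser. If it holds, it holds for a finite subset of $S$.

A \emph{folding sequence} is a well-ordered set $S$ of links, with colours
$c(e)\in\Lambda$, in which every $e$ is $c(e)$-tied by the set $S_{<e}$ of its
predecessors. A \emph{folding tree} is a folding sequence that is a spanning tree on
$V$. We write
\[
S^\lambda=\{e\in S:c(e)\ne\lambda\}.
\]

To \emph{prune} a folding sequence $S$ is to delete every link whose ends are joined
by a path of earlier links. The result $\bar S$ is a forest, because the last link of
any cycle is deleted. By transfinite induction, every initial segment $W$ of $S$ has
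the same components as $W\cap\bar S$. Hence $\bar S$ is a folding sequence, and it is
a folding tree if $S$ connects $V$.

\begin{lemma}\label{null}
If $S$ is a folding sequence, then for each $\lambda$ any two objects in the same
component of $S$ are joined by a null arrow of $\cG_\lambda[S^\lambda]$.
\end{lemma}

\begin{proof}
We show by induction that each $e\in S$ is parallel to such an arrow. If
$c(e)\ne\lambda$, take $e$ itself. Otherwise take a parallel null arrow of
$\cG_\lambda[S_{<e}]$, and substitute for its links using the induction hypothesis.
\end{proof}

\begin{lemma}\label{exist}
A folding tree exists.
\end{lemma}

\begin{proof}
By transfinite recursion, build a folding sequence $S$ that is a forest and cannot
be prolonged as such. Then every null arrow of every $\cG_\lambda[S]$ has both ends in
one component of $S$.

Suppose $S$ is disconnected. Since $\cG$ is connected and $\theta(\cG(o))=B$, any two
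objects are joined by a null arrow of $\cG$. So there is a composable sequence
$g_1,\dots,g_m$ with $g_j\in\cG_{\lambda_j}[S]$ and
$\theta(g_1)\cdots\theta(g_m)=1$, which starts and ends in different components of
$S$. Choose one with $m$ least. Then $\lambda_j\ne\lambda_{j+1}$ for all $j$, so by
the normal form theorem in $B$ some $g_j$ is null. Its ends lie in one component of
$S$, whence $m>1$. Replace $g_j$ by a path in $S$ and absorb this path into a
neighbouring term. This contradicts the minimality of $m$.
\end{proof}

For a folding tree $T$, the groupoid $\cG_\lambda[T^\lambda]$ is connected by
Lemma \ref{null}. Define
\[
M_\lambda(T)=\cG_\lambda[T^\lambda](o),\qquad \bM(T)=(M_\lambda(T))_{\lambda}.
\]
By (G2), $M_\lambda(T)$ is $I_\lambda$-marked, and $\theta$ maps it into $B_\lambda$.

\begin{lemma}\label{structure}
For a folding tree $T$, $\bM(T)$ is a family and $\fp\bM(T)\cong\cG(o)$. The
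isomorphism is induced by morphisms
$\Phi_\lambda\colon\cG_\lambda[T^\lambda]\to\cG$ that are the identity on
$\cG_\lambda$ and commute with $\theta$.
\end{lemma}

\begin{proof}
For each $e\in T$ choose a null arrow $k_e\in\cG_{c(e)}[T_{<e}]$ parallel to $e$. Put
\[
\cP_\lambda=\cG_\lambda[T]\big/\bigl(e=k_e:\ c(e)=\lambda\bigr),\qquad
\cP=\bigl(\cG*F(T)\bigr)\big/\bigl(e=k_e:\ e\in T\bigr).
\]
Each relation expresses a link in terms of earlier links. By recursion along $T$, every
morphism defined on $\cG_\lambda[T^\lambda]$ extends uniquely to $\cP_\lambda$, and
every morphism defined on $\cG$ extends uniquely to $\cP$. So the natural maps
$\cG_\lambda[T^\lambda]\to\cP_\lambda$ and $\cG\to\cP$ are isomorphisms. Let
$\Phi_\lambda$ correspond to the natural map $\cP_\lambda\to\cP$. It commutes with
$\theta$ because the $k_e$ are null.

By the presentations, a morphism from $\cP$ to a group $\Gamma$ that kills $T$ is the
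same as a collection of morphisms $\cP_\lambda\to\Gamma$ that kill $T$. By (G1),
$\cP(o)$ is therefore the free product of the $\cP_\lambda(o)$. The markings agree
since the $\Phi_\lambda$ fix the $A_i$. Finally, the subgroups
$\theta(M_\lambda(T))\le B_\lambda$ generate $B$. Retracting $B$ onto $B_\lambda$
shows that $\theta(M_\lambda(T))=B_\lambda$.
\end{proof}

Call a link $e$ of a folding tree $T$ \emph{ambiguous} if it is also $\mu$-tied by
$T_{<e}$ for some $\mu\ne c(e)$.

\begin{lemma}\label{spare}
Let $T$ be a folding tree.
\begin{enumerate}
\item[(i)] If $T^\lambda\subseteq S\subseteq T$, then
$\cG_\lambda[S](o)\cong M_\lambda(T)*N_{|S\setminus T^\lambda|}$.
\item[(ii)] If $T$ has at least $\kappa$ ambiguous links, then there are cardinals
$\kappa_\mu$ with sum $\kappa$ such that $M_\mu(T)$ splits off $N_{\kappa_\mu}$.
In particular, $\cG(o)$ splits off $N_\kappa$.
\end{enumerate}
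\end{lemma}

\begin{proof}
(i) By Lemma \ref{null}, choose null arrows $q_v\colon o\to v$ in
$\cG_\lambda[T^\lambda]$. Replace each free generator $e\colon v\to w$ in
$S\setminus T^\lambda$ by the null loop $q_veq_w^{-1}$. This change of generators
fixes $\cG_\lambda[T^\lambda]$ and is invertible.

(ii) Choose $\kappa$ ambiguous links and a second colour for each. Let
$R_\mu\subseteq T^\mu$ consist of those whose second colour is $\mu$. For a fixed
$\mu$, recolouring $R_\mu$ with $\mu$ gives a folding tree $U$ with
$U^\mu=T^\mu\setminus R_\mu$. Applying (i) to $U$ with $S=T^\mu$ gives
$M_\mu(T)\cong M_\mu(U)*N_{|R_\mu|}$. The last assertion follows from
Lemma \ref{structure}.
\end{proof}

\section{Existence of decompositions}

We shall twice use the following construction. Let a group $P$ be generated by
subgroups $P_\lambda$. Suppose we are given elements $p_z\in P$ for $z\in Z$,
elements $p_i\in P$ for $i\in I$, and homomorphisms $\psi_i\colon A_i\to P_\lambda$
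for $i\in I_\lambda$. Write each $p_z$ and each $p_i$ as a word with letters in the
$P_\lambda$, allowing trivial letters. Use a nonempty word for every $p_z$, and the
empty word for $p_i$ if $p_i=1$.

Attach to a point $o$ a subdivided loop $\ell_z$ for each $z$, and a subdivided arc
$s_i$ from $o$ to an endpoint $v_i$ for each $i$, with one edge for each letter. An
edge whose letter is taken from $P_\lambda$ is put in $E_\lambda$. We call this system
the \emph{bouquet} of the data. The letters and the $\psi_i$ define a morphism
$\cG\to P$ that sends $\cG_\lambda$ into $P_\lambda$, $\ell_z$ to $p_z$, and $s_i$ to
$p_i$. By (G2), the loops $\ell_z$ and the embeddings $a\mapsto s_ias_i^{-1}$ form a
frame of $\cG(o)$.

\begin{proposition}\label{abstractexist}
Let $H$ be an $I$-marked group over $B=\fp B_\lambda$ with frame $(\iota_i,Z)$.
Suppose that for each $\lambda$ and $i\in I_\lambda$ we have $b_i\in B$ with
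$\theta\iota_i(A_i)\subseteq b_iB_\lambda b_i^{-1}$. Then $H$ has a decomposition in
which $H_\lambda$ has a frame with embeddings $\ad(h_i)\iota_i$, $i\in I_\lambda$,
where $h_i\in H$ and $\theta(h_i)b_i\in B_\lambda$. Moreover $h_i=1$ whenever $b_i=1$.
\end{proposition}

\begin{proof}
Take the bouquet with $P_\lambda=B_\lambda$, $p_z=\theta(z)$, $p_i=b_i$ and
$\psi_i=\ad(b_i^{-1})\theta\iota_i$. Identify $\cG(o)$ with $H$ by
$\ell_z\mapsto z$ and $s_ias_i^{-1}\mapsto\iota_i(a)$. The morphism $\cG\to B$ then
extends $\theta$, so it is a labelling. Lemmas \ref{exist} and \ref{structure} give a
decomposition $H_\lambda=\Phi_\lambda(M_\lambda(T))$.

By (G2), $M_\lambda(T)$ has a frame with embeddings $a\mapsto t_iat_i^{-1}$, where
$t_i\colon o\to v_i$ is an arrow of $\cG_\lambda[T^\lambda]$ that is trivial if
$v_i=o$. Put $h_i=\Phi_\lambda(t_i)s_i^{-1}$. Then
$\theta(h_i)b_i=\theta(t_i)\in B_\lambda$. If $b_i=1$, both $s_i$ and $t_i$ are trivial.
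\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take a Kurosh decomposition of $H$ as a frame. Its factors are
$A_i=H\cap G_\lambda^{x_i}$, where $i=(\lambda,G_\lambda x_iH)$. Regard $K$ as the
free product of the $K_{\lambda,y}$ and the groups $\langle t\rangle$, with $t$ in a
basis of $Q$. Write
\[
\Theta(x_i)=d_i\,y\,k_i,\qquad d_i\in B_\lambda,\quad y\in Y_\lambda,\quad k_i\in K,
\]
taking all three terms trivial if $x_i=1$. Assign $i$ to the factor $K_{\lambda,y}$.
Since $\Theta(A_i)\subseteq k_i^{-1}K_{\lambda,y}k_i$,
Proposition \ref{abstractexist} applies with $b_i=k_i^{-1}$. It decomposes $H$ into
groups $H_{\lambda,y}$ over $K_{\lambda,y}$ and free groups $H_t$ over
$\langle t\rangle$.

The marked factors of $H_{\lambda,y}$ are
$h_iA_ih_i^{-1}=H\cap G_\lambda^{x_ih_i^{-1}}$, and
\[
\Theta(x_ih_i^{-1})=d_iy\bigl(\Theta(h_i)k_i^{-1}\bigr)^{-1}
\in d_iyK_{\lambda,y}\subseteq B_\lambda y .
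\]
Multiply $x_ih_i^{-1}$ on the left by an element of $G_\lambda$ to make its image
equal to $y$. This changes neither its double coset nor the conjugate of
$G_\lambda$. If $x_i=1$, then $h_i=1$ and we keep the representative $1$. This defines
the sets $X_{\lambda,y}$.

Finitely many elements of a basis of $H_t$ already generate $\langle t\rangle$ under
$\Theta$. By the Euclidean algorithm we can change the basis so that it contains an
element $\tilde t$ mapping to $t$. Multiplying the other basis elements by powers of
$\tilde t$ makes them null. Let $\widetilde Q$ be generated by the elements
$\tilde t$, and add all these null basis elements to one of the $F_{\lambda,y}$.
\end{proof}

\section{Two decompositions come from one system}

\begin{proposition}\label{common}
If $\fp\bH\cong\fp\bH'$, there is a labelled system with folding trees $T$ and $T'$
such that $\bM(T)\cong\bH$ and $\bM(T')\cong\bH'$.
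\end{proposition}

\begin{proof}
Regard $\bH$ and $\bH'$ as decompositions of one marked group $H$ over $B$. Put
\[
P=\{(u,u')\in H\times H:\theta(u)=\theta(u')\},\qquad
P_\lambda=P\cap(H_\lambda\times H'_\lambda).
\]

\emph{Step 1: the $P_\lambda$ generate $P$.}
The subgroup $P_0$ that they generate projects onto $H$ in each coordinate, since
$H_\lambda$ and $H'_\lambda$ both map onto $B_\lambda$. Thus $\{u:(u,1)\in P_0\}$ is
normal in $H$. It contains each $H_\lambda\cap\ker\theta$, and hence their normal
closure, which is $\ker\theta$. Therefore $P_0=P$.

\emph{Step 2: aligning the markings.}
Combine frames of the $H_\lambda$ into a frame $(\iota_i,Z)$ of $H$. For
$i\in I_\lambda$, let $\iota_i'\colon A_i\to H'_\lambda$ be an embedding from a frame
of $H'_\lambda$, and write $\iota_i=\ad(h_i)\iota_i'$ with $h_i\in H$. Put
$I^0=\{i:\theta\iota_i(A_i)=1\}$. Let $H^+$ be generated by $Z$ and the
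$\iota_i(A_i)$ with $i\notin I^0$. Then $\theta(H^+)=B$.

If $i\in I_\lambda\setminus I^0$, then $B_\lambda$ meets its conjugate by
$\theta(h_i)$ nontrivially, so $\theta(h_i)\in B_\lambda$. Choose $g\in H'_\lambda$
with $\theta(g)=\theta(h_i)$. Replace $\iota_i'$ by $\ad(g)\iota_i'$ and $h_i$ by
$h_ig^{-1}$; only the $H'_\lambda$-conjugacy class of $\iota'_i$ will matter. Now
$\theta(h_i)=1$, and we put $u_i=1$. If $i\in I^0$, choose $u_i\in H^+$ with
$\theta(u_i)=\theta(h_i)$. In both cases $(u_i,h_i)\in P$, and $(\iota_i,\iota_i')$
maps $A_i$ into $P_\lambda$ for $i\in I_\lambda$.

\emph{Step 3: the system.}
Take the bouquet with $p_z=(z,z)$, $p_i=(u_i,h_i)$ and $\psi_i=(\iota_i,\iota_i')$.
Write $(\rho,\rho')\colon\cG\to P$ for its morphism. Then
\[
\rho(\ell_z)=\rho'(\ell_z)=z,\qquad
\rho'(s_ias_i^{-1})=\iota_i(a),\qquad
\rho(s_ias_i^{-1})=u_i\iota_i(a)u_i^{-1}.
\]
So $\rho'$ maps $\cG(o)$ bijectively onto $H$. So does $\rho$, because on $\cG(o)$ it
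is $\rho'$ followed by the automorphism of
$H=H^+*\fp_{i\in I^0}\iota_i(A_i)$ that fixes $H^+$ and acts as $\ad(u_i)$ on
$\iota_i(A_i)$. Thus $\rho$ is a labelling in $\fp H_\lambda$, and $\rho'$ is a
labelling in $\fp H'_\lambda$. Also $\theta\rho=\theta\rho'$ is a labelling in $B$,
and this is the labelled system we want.

By Lemma \ref{exist}, choose a folding tree $T$ for $\rho$. It is also a folding tree
for $\theta\rho$. By Lemma \ref{structure} applied to $\rho$, the free product of the
maps $\rho\colon M_\lambda(T)\to H_\lambda$ is the composite of two bijections
$\fp M_\lambda(T)\to\cG(o)\to H$. Hence each of these maps is bijective. It sends an
embedding $a\mapsto tat^{-1}$ as in (G2) to $\ad(\rho(t))\iota_i$, where
$\rho(t)\in H_\lambda$. So it is an isomorphism of marked groups over $B_\lambda$. The
same argument with $\rho'$ gives $T'$.
\end{proof}

\section{Exchanging one tree for another}\label{exch}

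Let $T$ and $T'$ be folding trees of one labelled system. Passing to a copy, assume
they have no link in common. List $T'$ in order as $(f_\alpha)_{\alpha<\gamma}$.
For $\alpha\le\gamma$, the sequence $(f_\xi)_{\xi<\alpha}$ followed by $T$ is a folding
sequence. Let $T_\alpha$ be the folding tree obtained by pruning it. No $f_\xi$ is
deleted, $T_0=T$, and $T_\gamma=T'$.

The sets $T\cap T_\alpha$ decrease with $\alpha$. Since paths are finite,
$T\cap T_\alpha=\bigcap_{\xi<\alpha}(T\cap T_\xi)$ for limit $\alpha$. The spanning
tree $T_{\alpha+1}$ contains $f_\alpha$ and lies in $T_\alpha\cup\{f_\alpha\}$. Hence
\[
T_{\alpha+1}=(T_\alpha\setminus\{e_\alpha\})\cup\{f_\alpha\}
\]
for a unique $e_\alpha\in T\cap T_\alpha$, and
$T\setminus T_\alpha=\{e_\xi:\xi<\alpha\}$. The bijection $\alpha\mapsto e_\alpha$
from $\gamma$ to $T$ need not preserve order.

Let $W_\alpha$ be the set of predecessors of $e_\alpha$ in $T_\alpha$. It has the same
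components as $T'_{<f_\alpha}\cup T_{<e_\alpha}$. The ends of $e_\alpha$ lie in
different components of $W_\alpha$, but in one component of
$W_\alpha\cup\{f_\alpha\}$. Therefore
\begin{equation}\label{same}
e_\alpha\text{ and }f_\alpha\text{ join the same two distinct components of }W_\alpha .
\end{equation}
Reversing links affects neither this construction nor the isomorphism type of
$\bM(T')$. So we may assume that $e_\alpha$ and $f_\alpha$ start in the same
component. Put
\[
D=\{\alpha<\gamma:\ c(e_\alpha)\ne c(f_\alpha)\}.
\]

\begin{proposition}\label{exchange}
Let $\beta\le\delta\le\gamma$ and $\lambda\in\Lambda$. Let $p$ be the number of
$\alpha\in D\cap[\beta,\delta)$ with $c(e_\alpha)=\lambda$, and $q$ the number with
$c(f_\alpha)=\lambda$. Then
\[
M_\lambda(T_\beta)*N_p\cong M_\lambda(T_\delta)*N_q .
\]
\end{proposition}

\begin{proof}
Let $\Omega$ consist of all links of $T\cup T'$ whose colour is not $\lambda$, together
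with all $e_\alpha$ and $f_\alpha$ for $\alpha\in D\cap[\beta,\delta)$. For
$\beta\le\alpha<\delta$ we have $e_\alpha\in\Omega$ if and only if
$f_\alpha\in\Omega$. Put $S_\alpha=T_\alpha\cap\Omega$. Then
\[
T_\alpha^\lambda\subseteq S_\alpha\subseteq T_\alpha,\qquad
|S_\beta\setminus T_\beta^\lambda|=p,\qquad |S_\delta\setminus T_\delta^\lambda|=q .
\]
By Lemma \ref{spare}(i), it suffices to find an isomorphism
$\cG_\lambda[S_\delta]\to\cG_\lambda[S_\beta]$ that fixes $\cG_\lambda$ and commutes
with $\theta$.

For $\beta\le\xi<\delta$ with $f_\xi\in\Omega$, we shall recursively choose a null
arrow $\hat f_\xi$ of $\cG_\lambda[S_\beta]$ parallel to $f_\xi$. The choices for
$\xi<\alpha$ define a morphism
\[
\phi_\alpha\colon\cG_\lambda[S_\alpha]\to\cG_\lambda[S_\beta]
\]
that fixes $\cG_\lambda$ and $S_\alpha\cap S_\beta$, and sends each remaining link
$f_\xi$ to $\hat f_\xi$. It commutes with $\theta$. We prove along with the recursion
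that $\phi_\alpha$ is an isomorphism for $\beta\le\alpha\le\delta$. The map
$\phi_\beta$ is the identity.

\emph{Successor step.}
If $f_\alpha\notin\Omega$, then $S_{\alpha+1}=S_\alpha$ and there is nothing to do.
Otherwise, by \eqref{same} and Lemma \ref{null}, there are null arrows
$u_\alpha,w_\alpha$ of $\cG_\lambda[W_\alpha^\lambda]$ such that
$u_\alpha e_\alpha w_\alpha$ is parallel to $f_\alpha$. We have
\[
W_\alpha^\lambda\subseteq S_\alpha\setminus\{e_\alpha\}
=S_{\alpha+1}\setminus\{f_\alpha\}.
\]
So the substitution $f_\alpha\mapsto u_\alpha e_\alpha w_\alpha$ is an isomorphism
$\cG_\lambda[S_{\alpha+1}]\to\cG_\lambda[S_\alpha]$, with inverse
$e_\alpha\mapsto u_\alpha^{-1}f_\alpha w_\alpha^{-1}$. Put
\begin{equation}\label{hat}
\hat f_\alpha=\phi_\alpha(u_\alpha)\,e_\alpha\,\phi_\alpha(w_\alpha).
\end{equation}
Then $\phi_{\alpha+1}$ is this substitution followed by $\phi_\alpha$, so it is an
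isomorphism.

\emph{Limit step: injectivity.}
Let $\alpha>\beta$ be a limit ordinal. Any two arrows of $\cG_\lambda[S_\alpha]$ lie
in $\cG_\lambda[S]$ for some finite $S\subseteq S_\alpha$. For all sufficiently large
$\xi<\alpha$ we have $S\subseteq S_\xi$. Then $\cG_\lambda[S]$ is a subgroupoid of
$\cG_\lambda[S_\xi]$, and $\phi_\alpha$ agrees on it with the injective map $\phi_\xi$.

\emph{Limit step: surjectivity.}
Here we use the well-order of $T$. The image of $\phi_\alpha$ is a subgroupoid,
because $\phi_\alpha$ fixes the objects. It contains $\cG_\lambda$ and
$S_\alpha\cap S_\beta$, which includes $S_\beta\cap T'$. If it is not everything, let
$e$ be the least link of $S_\beta\cap T$, in the order of $T$, that is not in the
image. Then $e=e_\xi$ for some $\xi$ with $\beta\le\xi<\alpha$.

Every link $g\in W_\xi^\lambda$ has $\phi_\xi(g)$ in the image of $\phi_\alpha$.
Indeed, if $g\in T'$, then $g\in S_\alpha$ and $\phi_\xi(g)=\phi_\alpha(g)$. If
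$g\in T$, then $g$ belongs to $S_\beta$ and precedes $e_\xi$ in $T$, so
$\phi_\xi(g)=g$ is in the image by the choice of $e$. Thus the image contains
$\phi_\xi(u_\xi)$ and $\phi_\xi(w_\xi)$. It also contains
$\hat f_\xi=\phi_\alpha(f_\xi)$. By \eqref{hat} it contains $e_\xi$, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
If $\delta\le\gamma$ and $D\cap[0,\delta)$ is finite, then $\bM(T)\sim\bM(T_\delta)$.
\end{lemma}

\begin{proof}
Divide $[0,\delta)$ into finitely many intervals, each of which either misses $D$ or is
a single element of $D$. By Proposition \ref{exchange}, an interval missing $D$ does
not change the family up to isomorphism. For $\alpha\in D$, put
$\lambda=c(e_\alpha)$ and $\mu=c(f_\alpha)$. The same proposition gives
\[
M_\lambda(T_{\alpha+1})\cong M_\lambda(T_\alpha)*N_1,\qquad
M_\mu(T_\alpha)\cong M_\mu(T_{\alpha+1})*N_1,
\]
and shows that the other members are unchanged. This is a transfer.
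\end{proof}

\begin{lemma}\label{many}
If $D$ is infinite, the system has a folding tree with at least $|D|$ ambiguous links.
\end{lemma}

\begin{proof}
Form a graph on $D$ by joining $\xi<\eta$ when $e_\xi>e_\eta$ in $T$. An infinite
complete subgraph would give an infinite descending sequence in $T$. By the
Erd\H os--Dushnik--Miller theorem there is therefore $D_0\subseteq D$ with
$|D_0|=|D|$ on which $\alpha\mapsto e_\alpha$ is increasing.

We interleave $T$ and $T'$ in blocks indexed by $D_0$. Put $e\in T$ in the block of the
least $\alpha\in D_0$ with $e\le e_\alpha$. Put $f\in T'$ in the block of the least
$\alpha\in D_0$ with $f\le f_\alpha$. Order the blocks by their indices, and put all
remaining links in a final block. In block $\alpha$, list in their given orders the
links of $T\setminus\{e_\alpha\}$, then those of $T'\setminus\{f_\alpha\}$, and then
$e_\alpha,f_\alpha$. In the final block, list the links of $T$ and then those of $T'$.

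This is a well-order of $T\cup T'$ extending both given orders, so it is a folding
sequence. For $\alpha\in D_0$, the predecessors of $e_\alpha$ are exactly the links of
$T_{<e_\alpha}\cup T'_{<f_\alpha}$. Prune the sequence to get a folding tree $U$. By
\eqref{same}, $e_\alpha\in U$, and $U_{<e_\alpha}$ has the same components as
$W_\alpha$. The link $f_\alpha$ is $c(f_\alpha)$-tied by $T'_{<f_\alpha}$, hence by
$U_{<e_\alpha}$. By \eqref{same}, so is $e_\alpha$. Since
$c(f_\alpha)\ne c(e_\alpha)$, the link $e_\alpha$ is ambiguous in $U$.
\end{proof}

\section{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose $\fp\bH\cong\fp\bH'$. Take $T,T'$ from Proposition \ref{common}, and define $D$
as in Section \ref{exch}. If $D$ is finite, Lemma \ref{finite} gives (a).

Otherwise put $\kappa=|D|$. Both free products are isomorphic to $\cG(o)$ by
Lemma \ref{structure}, and $\cG(o)$ splits off $N_\kappa$ by Lemmas \ref{many} and
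\ref{spare}(ii). Proposition \ref{exchange}, with $\beta=0$ and $\delta=\gamma$, gives
\[
H_\lambda*N_{p_\lambda}\cong H'_\lambda*N_{q_\lambda},
\qquad p_\lambda,q_\lambda\le\kappa .
\]
Here $p_\lambda=q_\lambda=0$ unless $\lambda$ is the colour of $e_\alpha$ or
$f_\alpha$ for some $\alpha\in D$. There are at most $\kappa$ such colours, so (b)
holds.

Conversely, transfers do not change the free product, so (a) is sufficient. Suppose
(b) holds. Choose a nonempty $\Lambda_0\subseteq\Lambda$ with $|\Lambda_0|\le\kappa$,
outside which $H_\lambda\cong H'_\lambda$. Since $\fp\bH$ splits off $N_\kappa$ and
$\kappa$ is infinite,
\[
\fp\bH\cong(\fp\bH)*N_\kappa\cong
\Bigl(\fp_{\lambda\in\Lambda_0}(H_\lambda*N_\kappa)\Bigr)*
\Bigl(\fp_{\lambda\notin\Lambda_0}H_\lambda\Bigr).
\]
The same holds for $\bH'$, and the right-hand sides are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
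Since $H$ has a decomposition, the image of $A_i$ in $B$ is conjugate into
$B_\lambda$ for $i\in I_\lambda$. If $H\cong L*N_n$, the same holds for $L$. So $L$
has a decomposition by Proposition \ref{abstractexist}.

\medskip
(1) The condition clearly implies $\nu\ge n$. Conversely, let $H\cong L*N_n$.
Decompose $L$ and add $N_n$ to one member, obtaining a family $\bH'$ with
$\fp\bH'\cong H$. Take $T$, $T'$ and $D$ as in the proof of Theorem \ref{B}. If $D$ is
finite, then $\bH\sim\bH'$ and we are done.

Otherwise Lemma \ref{many} gives a folding tree $U$ in which we can select $n$
ambiguous links. For each $e\in U$ choose a finite set $\Delta(e)\subseteq U_{<e}$ that
ties $e$ in its own colour, and also in a second colour if $e$ is ambiguous. Let $U_0$
be the smallest set that contains the selected links and contains $\Delta(e)$ whenever
it contains $e$. It is finite by K\"onig's lemma, as $U$ is well-ordered. With the
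induced order, $U_0$ is a folding sequence and a forest.

Pruning a copy of $U_0$ followed by $T$ gives a folding tree $U'$ with initial segment
$U_0$. Carry out the exchange from $T$ to a disjoint copy of $U'$, and stop at stage
$k=|U_0|$. The tree $T_k$ begins with $U_0$, so it has at least $n$ ambiguous links.
By Lemma \ref{finite}, $\bH\sim\bM(T_k)$. By Lemma \ref{spare}(ii), the members of
$\bM(T_k)$ split off $n$ null generators in total. At most $n$ further transfers
collect them in one member.

If all $\nu(H_\lambda)$ vanish, no transfer from $\bH$ is possible, so $\nu=0$ by the
case $n=1$. The converse is clear. When $\nu=0$, Theorem \ref{B} gives
$H_\lambda\cong H'_\lambda$ for every decomposition $\bH'$ and all $\lambda$. The free
product of these isomorphisms is the required automorphism.

\medskip
(2) Alternative (b) of Theorem \ref{B} is impossible, so all decompositions are
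transfer equivalent. Write $H\cong L*N_\nu$, and let $(C_\lambda)$ be a decomposition
of $L$. Then
\begin{equation}\label{max}
C_\lambda*N_\nu\text{ does not split off }N_{\nu+1},
\end{equation}
since otherwise $H$ would. Say that a family has \emph{type} $(n_\lambda)$ if it
satisfies \eqref{type}. For any integers $n_\lambda\ge0$ with sum $\nu$, the family
$(C_\lambda*N_{n_\lambda})$ has that type and has free product isomorphic to $H$. So
all types occur.

To show that every decomposition has a type, it now suffices to consider one transfer.
Let $\bH'$ have type $(n_\lambda)$, and transfer a generator from
$H'_\mu\cong L'*N_1$ to $H'_\lambda$. Then
$L'*N_{\nu-n_\mu+1}\cong C_\mu*N_\nu$, so $n_\mu\ge1$ by \eqref{max}. Hence
$n_\lambda\le\nu-1$, and the new family has the type obtained by lowering $n_\mu$ and
raising $n_\lambda$ by one.

Finally, suppose $\bH'$ has types $(n_\lambda)$ and $(n'_\lambda)$ with
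$n_\lambda>n'_\lambda$ for some $\lambda$. Then
\[
C_\lambda*N_\nu\cong H'_\lambda*N_{\nu-n'_\lambda}
\cong C_\lambda*N_{\nu+n_\lambda-n'_\lambda},
\]
contrary to \eqref{max}.

\medskip
(3) For infinite $\nu$, transfers do not change the isomorphism type of
$H_\lambda*N_\nu$. In alternative (b) of Theorem \ref{B} we have $\kappa\le\nu$. So
both alternatives give the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The first assertion follows from Theorem \ref{C}(2). Put $m_\lambda=\fr(C_\lambda)$.
By \eqref{type}, a decomposition of type $(n_\lambda)$ has free ranks
$m_\lambda+n_\lambda$. It remains to realize each type with representatives satisfying
$1\in X_\lambda\subseteq\ker\Theta$.

One such decomposition exists by Theorem \ref{A}, and every type is reached from it by
transfers. So it suffices to show that a transfer can preserve these conditions.
A transfer out of $H_\mu$ uses a frame of $H_\mu$ with a null basis element. The marked
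factors of this frame are $H\cap G_\mu^{xh_x}$, with $x\in X_\mu$ and $h_x\in H_\mu$.
Conjugating the whole frame in $H_\mu$, we may assume $h_1=1$. Since
$\Theta(xh_x)\in B_\mu$, we can move each of the other representatives into
$\ker\Theta$ by multiplying it on the left by an element of $G_\mu$.
\end{proof}

\section{Sharpness}\label{sharp}

The examples below have $I=\varnothing$. They nevertheless occur within Braun's
theorem, because for $|\Lambda|\ge2$ every epimorphism $\theta\colon F(Z)\to B$ does.
To see this, write $\theta(z)=b_{z,1}\cdots b_{z,m_z}$ with letters taken from at least
two different factors, allowing trivial letters. Let $G_\lambda$ be free on distinct
symbols $t_{z,j}$, one for each letter taken from $B_\lambda$, and put
$\Theta(t_{z,j})=b_{z,j}$. The substitution $z\mapsto t_{z,1}\cdots t_{z,m_z}$ sends
each nonempty cyclically reduced word to a cyclically reduced word involving at least
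two factors. So it embeds $F(Z)$ as a subgroup $H$ with $\Theta|_H=\theta$ and all
$H\cap G_\lambda^x$ trivial. Since $\Theta$ is onto, $\Theta(G_\lambda)=B_\lambda$.

For a finite generating tuple $\mathbf a$ of a group $R$, let $F_{\mathbf a}$ be the
free group over $R$ with a basis mapping to $\mathbf a$. If $\mathbf a$ and
$\mathbf b$ are generating $n$-tuples, Nielsen moves give
\begin{equation}\label{stable}
F_{\mathbf a}*N_n\cong F_{(\mathbf a,\mathbf b)}\cong F_{\mathbf b}*N_n .
\end{equation}

\begin{example}[$\nu$ stabilizations can be necessary]
For every $n\ge1$ there is a group $R$ of rank $n$ with generating $n$-tuples
$\mathbf a,\mathbf b$ such that $F_{\mathbf a}*N_{n-1}\not\cong F_{\mathbf b}*N_{n-1}$.
For $n=1$ take $R=\langle r\mid r^5\rangle$, $\mathbf a=(r)$ and $\mathbf b=(r^2)$. For
$n\ge2$ this is a theorem of Kapovich and Weidmann \cite[Theorem A]{KW2}.

Over $B=R*\mathbb Z$ consider the families $(F_{\mathbf a},\ \mathbb Z*N_n)$ and
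$(F_{\mathbf b},\ \mathbb Z*N_n)$. They are transfer equivalent by \eqref{stable}, so
they give two decompositions of one group $H$. Since $H$ has rank $2n+1$ and $B$ has
rank $n+1$, we have $\nu(H)=n$. Both decompositions have type $(0,n)$, and their first
factors are not isomorphic after $\nu-1$ stabilizations. In particular, the uniqueness
in Theorem \ref{C}(1) can fail when $\nu=1$, even if the ranks are prescribed.
\end{example}

\begin{example}[Alternative (b) is necessary]
Let $\Lambda=\{0,1,2,\dots\}$, $B_0=\mathbb Z$, and $B_j=\langle r_j\mid r_j^5\rangle$
for $j\ge1$. For a cardinal $\kappa\ge1$ put
\[
H_0=H'_0=\mathbb Z*N_\kappa,\qquad H_j=F_{(r_j)},\qquad H'_j=F_{(r_j^2)}\quad(j\ge1).
\]
Infinitely many corresponding members are non-isomorphic, so $\bH\not\sim\bH'$. If
$\kappa$ is infinite, then (b) holds by \eqref{stable}, and $\fp\bH\cong\fp\bH'$.

Now let $\kappa$ be finite. In any family $(L_j)\sim\bH$, every $L_j$ has rank at least
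$1$ and $\sum_j(\fr(L_j)-1)=\kappa$. Theorem \ref{C}(1) gives $\nu(\fp\bH)=\kappa$, so
$\fp\bH\not\cong\fp\bH'$ by Theorem \ref{B}. This holds even though, by
\eqref{stable}, transfers can change any finitely many of the $H_j$ into the
corresponding $H'_j$.
\end{example}

\end{document}
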